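\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{inner}{Theorem}
\newenvironment{restate}[1]{\renewcommand\theinner{#1}\inner}{\endinner}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OP}{\mathrm{OP}^\ast}

\title{The directed Oberwolfach problem with variable cycle lengths:\\ even cycles, long cycles, and few cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A solution to the directed Oberwolfach problem $\OP(m_1,\ldots,m_k)$ is a decomposition of the complete symmetric digraph of order $n=m_1+\ldots+m_k$ into directed 2-factors with cycle lengths $m_1,\ldots,m_k$. We prove that a solution exists whenever at most one $m_i$ is odd, apart from the known exceptions $\OP(4)$ and $\OP(6)$. This completes the bipartite case of the problem. We also construct a solution, with no restriction on parities, whenever $n\ge 30k$, and whenever one of the cycles has length at least $\frac{2n}{5}+24$.
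\end{abstract}

\section{Introduction}

In 1967, Ringel asked for seating plans, at round tables of given sizes, in which every two guests are neighbours at exactly one meal. Equivalently, his Oberwolfach problem (OP) asks for a decomposition of $K_n$ (less a 1-factor if $n$ is even) into copies of a given 2-factor. It has been solved for bipartite 2-factors \cite{BD,Hag} and for $n\le 100$ \cite{Mes}. It has also been solved for all sufficiently large $n$ \cite{GJKKO,KeSt}, and \cite{KeSt} treats digraphs as well, but these two papers give no explicit bound on $n$.

In the directed version \cite{BS}, each guest must have every other guest as right-hand neighbour exactly once. We call a multiset $M=(m_1,\ldots,m_k)$ of integers $m_i\ge2$ a \emph{type} of \emph{order} $n=m_1+\ldots+m_k$. The problem $\OP(M)$ asks for a decomposition of the complete symmetric digraph $K_n^\ast$ into directed 2-factors whose cycle lengths are the entries of $M$. If there is one, we call $M$ \emph{solvable}. The types $(4)$, $(6)$, and $(3,3)$ are not solvable. We shall use the following existence results.

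\begin{theo}\label{known}
A type $M\notin\{(4),(6),(3,3)\}$ of order $n$ is solvable in each of these cases:
\begin{enumerate}[(a)]
\item all entries are equal {\rm (\cite{BS,Lac,Til} and others; see \cite[Theorem 1.3]{KS})};
\item $M$ has two entries {\rm \cite{HL,KS}};
\item all entries are even and $n\equiv2\pmod 4$ {\rm \cite{BDL}};
\item $n\le 13$ {\rm \cite{KS}};
\item $n$ is odd, $n\le100$, and no entry is $2$ {\rm (by \cite{Mes} and (d))}.
\end{enumerate}
\end{theo}

The work closest to ours is that of Kadri and \v{S}ajna, whose main tool is the following extension theorem. We write $M+M'$ for the union of two multisets.

\begin{theo}[{\cite[Theorem 1.6(1)]{KS}}]\label{KSext}
Let $H$ be a solvable type of order $s$ with $a$ odd entries. If $t>s$ and $2\lfloor t/2\rfloor\ge s+a$, then $H+(t)$ is solvable.
\end{theo}

They proposed the general bipartite case as a problem. Burgess, Danziger, and Lacaze-Masmonteil \cite{BDL} settled it for $n\equiv 2\pmod 4$. Our first result settles the remaining orders, and permits an odd cycle as well.

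\begin{theo}\label{oneodd}
A type with at most one odd entry is solvable if and only if it is neither $(4)$ nor $(6)$.
\end{theo}

Our second result removes from Theorem~\ref{KSext} the assumption that $H$ is solvable, and halves the bound on $t$ at the cost of an additive constant.

\begin{theo}\label{long}
Let $H$ be any type of order $s$ with $a$ odd entries. If $t\ge\frac{s+a}{2}+40$, then $H+(t)$ is solvable. In particular, a type of order $n$ is solvable if it has an entry of size at least $\frac{2n}{5}+24$.
\end{theo}

For comparison, Traetta \cite{Tra}, extending work of Hilton and Johnson \cite{HJ}, solved the undirected problem when $t$ exceeds $3s$ plus a quantity that is exponential in $a$.

Our third result passes from two tables to any number of tables, provided that they seat at least 30 guests on average.

\begin{theo}\label{avg}
A type of order $n$ with $k$ entries is solvable whenever $n\ge30k$.
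\end{theo}

We borrow the basic plan of \cite{KS}: the arcs between two parts $X$ and $Y$ are covered by 2-factors in which the vertices of $X$ stay in place while those of $Y$ move. We add three things. The rotation of $Y$ is replaced by an arbitrary Latin square. The plan is then applied a second time inside $Y$, so that no solution on $Y$ is required. Finally, a switch at two vertices allows one cycle to be shared between $X$ and $Y$.

Section 2 fixes terminology, and Section 3 contains the Latin square lemma and a special family of solutions. The recursive constructions are given in Sections 4 and 5, and the switch in Section 6. Theorems~\ref{long} and \ref{avg} are proved in Section 7, and Theorem~\ref{oneodd} in Section 8.

\section{Prerequisites}

An \emph{$M$-factor} is a directed 2-factor of type $M$. We write $m^{\langle b\rangle}$ for $b$ copies of $m$. All paths and cycles are directed, and a \emph{$t$-path} has $t$ arcs. A \emph{forest} is a (possibly empty) disjoint union of paths, each with at least one arc. An arc $(i,i')$ on the vertex set $\ZZ_v$ has \emph{difference} $i'-i$.

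A \emph{template} for a type $M$ of order $n$ is a pair $(F,S)$, where $F$ is an $M$-factor and $S$ is an independent set of $F$ that meets every cycle. The vertices of $S$ are called \emph{fixed}. The digraph $F-S$ consists of isolated vertices, called \emph{singles}, and a forest, called the \emph{forest of the template}. Since $F-S$ has $|S|$ components, this forest has $n-2|S|$ arcs. A pair $(t,r)$ is \emph{feasible} for $M$ if some template for $M$ has a forest with $t$ arcs and $r$ paths.

Templates can be built one cycle at a time. A cycle of length $m$ can hold a given forest with $t$ arcs and $r$ paths if and only if its \emph{slack} $m-t-2r$ is even and non-negative; half the slack is then the number of singles. We use this criterion without further comment.

\begin{lemma}\label{feas}
Let $M$ have order $n$ and $k$ entries, $d$ of them equal to $2$. Suppose that $r\ge k-d$, $n\ge4(r+k)$, $t\equiv n\pmod2$, and $r\le t\le n-2(r+d)$. Then $(t,r)$ is feasible for $M$.
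\end{lemma}

\begin{proof}
Put a 1-path in each of the $a$ odd cycles. If $t<2r-a$, add $t-r$ 2-paths and $(2r-a-t)/2$ pairs of 1-paths. If $t\ge2r-a$, add $r-a$ 2-paths, starting with one in each even cycle of length at least 4. A 2-path uses slack 4, and a pair of 1-paths uses slack 6. Before each addition the total slack exceeds $n-4r\ge4k$, so some cycle has slack at least 6.

In the first case we are done. In the second case every cycle of length at least 3 contains a path. We can therefore lengthen the paths, two arcs at a time, up to a total of $n-2(r+d)$ arcs.
\end{proof}

The next lemma rests on the classical sequencings and R-sequencings of cyclic groups; see \cite{FGM}.

\begin{lemma}\label{label}
Let $v\ge2$, and let $\Pi$ and $\Lambda$ be forests with $r$ and $r'$ paths, respectively, and $v-1$ arcs in total. Assume that $r=r'$, or that $v$ is even and $|r-r'|=1$. Then there are injections $\alpha:V(\Pi)\to\ZZ_v$ and $\gamma:V(\Lambda)\to\ZZ_v$ under which the $v-1$ arcs have distinct differences.

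If $v$ is even and $\Lambda$ has a path with at least four arcs, then we may also require that $\alpha$ omits three elements that are not all of the same parity.
\end{lemma}

\begin{proof}
If $v$ is even, the path $0,1,-1,2,-2,\ldots,v/2$ has one arc of each non-zero difference. If $v=2h+1$, let $z_1,\ldots,z_h$ be the sequence $1,h,2,h-1,\ldots$. Then the cycle
$$z_1,\ldots,z_h,\ z_h+h,\ldots,z_1+h,\ z_1$$
has the same property. Cut this path or cycle into consecutive pieces that are alternately copies of paths of $\Pi$ and of $\Lambda$. Pieces belonging to the same forest are vertex-disjoint.

For the last statement, take three consecutive internal vertices of a piece belonging to $\Lambda$. The first and the third differ by 1.
\end{proof}

A \emph{$p$-root} of a solution is a vertex that lies on a cycle of length $p$ in every 2-factor.

\begin{lemma}[\cite{KS}]\label{roots}
If $7\le p<m$, then $\OP(p,m)$ has a solution with two $p$-roots.
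\end{lemma}

This can be read off the proof of Theorem~\ref{KSext} with $H=(p)$, which uses \cite[Proposition 5.1]{KS}. There, a set $X$ of $p$ vertices carries the $p$-cycle in $p-1$ of the 2-factors. The other $m$ are the images of one 2-factor, whose $p$-cycle has $\lfloor p/2\rfloor$ vertices in $X$, under permutations that fix $X$ pointwise.

\section{Latin square constructions: special cases}

The following lemma underlies all of our constructions.

\begin{lemma}\label{latin}
Let $(F,S)$ be a template for $M$ with forest $\Pi$, and let $X$ and $Y$ be disjoint sets of sizes $|S|$ and $y=|V(F)-S|$. Let $P$ consist of $V(\Pi)$ and possibly some singles. Suppose that $\varphi_1,\ldots,\varphi_y:P\to Y$ are injections such that:
\begin{enumerate}[(i)]
\item the digraphs $\varphi_c(\Pi)$ decompose a digraph $L$;
\item each element of $Y$ lies in exactly $|P|$ of the sets $\varphi_c(P)$;
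\item $c\mapsto\varphi_c(v)$ is a bijection for each $v\in P$ that is not an internal vertex of a path of $\Pi$.
\end{enumerate}
Then the $\varphi_c$ extend to bijections $V(F)-S\to Y$ such that (iii) holds for all singles. Combined with any one bijection $S\to X$, they map $F$ to $y$ $M$-factors that decompose the digraph formed by $L$ and all arcs between $X$ and $Y$.
\end{lemma}

Note that (ii) is automatic if $c\mapsto\varphi_c(v)$ is a bijection for every $v\in P$.

\begin{proof}
Join each index $c$ to the elements of $Y-\varphi_c(P)$. This bipartite graph is $(y-|P|)$-regular, so it has a 1-factorization by K\"onig's theorem. Assign the 1-factors, in any order, to the singles outside $P$, and extend the $\varphi_c$ accordingly. The out-neighbour of a fixed vertex is a single or an end of a path, so its images run through $Y$. The same holds for the in-neighbour. Hence every arc between $X$ and $Y$ is used exactly once.
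\end{proof}

\begin{lemma}\label{special}
The type $(m-2,m,m)$ is solvable for every even $m\ge6$.
\end{lemma}

\begin{proof}
For $m=6$, take the vertices $\infty$ and $a_i,b_i,c_i$ for $i\in\ZZ_5$. The three 2-factors
\begin{align*}
&(a_4\,a_0\,a_2\,a_1)\ (\infty\,b_1\,c_2\,b_2\,c_4\,b_3)\ (a_3\,c_1\,b_4\,c_3\,b_0\,c_0),\\
&(c_4\,c_0\,c_2\,c_1)\ (\infty\,a_1\,b_3\,a_2\,b_1\,a_3)\ (c_3\,b_4\,a_4\,b_2\,a_0\,b_0),\\
&(b_2\,b_3\,b_0\,b_4)\ (\infty\,c_3\,a_4\,c_1\,a_3\,c_4)\ (b_1\,a_2\,c_2\,a_1\,c_0\,a_0)
\end{align*}
jointly contain exactly one arc from each orbit of the map that adds 1 to all subscripts. Their 15 translates form a solution.

For $m\ge8$, take disjoint sets $X,U,W$ of sizes $m,m-1,m-1$. By Theorem~\ref{known}(a), $K_m^\ast$ has a decomposition into Hamilton cycles. Deleting a vertex gives a decomposition of $K_{m-1}^\ast$ into $m-1$ Hamilton paths with distinct initial vertices and distinct terminal vertices. Place such decompositions on $U$ and on $W$, and apply Lemma~\ref{latin} with $Y=U\cup W$ and a template whose forest is one $(m-2)$-path. This covers all arcs except those inside $X$ and those between $U$ and $W$.

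By Lemma~\ref{latin} with the empty forest, the arcs between $U$ and $W$ decompose into $m-1$ 2-factors of type $(m-2,m)$. Pair these with the $m-1$ cycles of a Hamilton decomposition on $X$.
\end{proof}

\section{A recursive construction: the balanced case}

When the two parts have nearly the same order, arbitrary solutions on them can be combined. The case $j=0$ of the next result is \cite[Theorem 1.5]{KS}.

\begin{prop}\label{bal}
Let $M_1$ and $M_2$ be solvable types of orders $x\le y$, and let $j=y-x$. If $(j,j)$ is feasible for $M_1+M_2$ and $y\ge8(j-1)$, then $M_1+M_2$ is solvable.
\end{prop}

\begin{proof}
Take solutions on disjoint sets $X$ and $Y$, and pair the $x-1$ 2-factors on $X$ with $x-1$ of those on $Y$. Regard the other $j$ 2-factors on $Y$ as permutations without fixed points. Take a template whose forest consists of $j$ 1-paths, and assign one permutation to each path.

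We define the maps $\varphi_c$ of Lemma~\ref{latin} one path at a time, so that the image of each vertex runs through $Y$. Suppose that $v$ vertices have been dealt with, and that the next path is assigned the permutation $\pi$. We need a bijection $c\mapsto z_c$ onto $Y$ such that neither $z_c$ nor $\pi(z_c)$ is already a value of $\varphi_c$; we then map the path to $(z_c,\pi(z_c))$.

Each index $c$ excludes at most $2v$ elements of $Y$, and each element is excluded by at most $2v$ indices. Since $v\le2(j-1)$, we have $2v\le y/2$. The bipartite graph of allowed pairs thus has minimum degree at least $y/2$, and Hall's theorem provides the bijection. Lemma~\ref{latin} now covers all remaining arcs.
\end{proof}

A 4-cycle cannot hold a 1-path, so we also need a variant.

\begin{lemma}\label{fours}
Let $j\in\{1,3,4,5,7\}$ and $y=4\ell\ge6(j-1)$. If $M_1$ is a solvable type of order $y-j$ with at most one odd entry, then $M_1+(4^{\langle\ell\rangle})$ is solvable.
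\end{lemma}

\begin{proof}
Doubling each vertex in a 1-factorization of $K_{2\ell}$ decomposes $K_y$ into a 1-factor and $2\ell-1$ undirected 2-factors consisting of 4-cycles. Hence $K_y^\ast$ decomposes into one 2-factor consisting of 2-cycles and the two orientations of each of these undirected 2-factors. Set aside the first, together with one orientation of each of $j-1$ different undirected 2-factors. Pair the remaining $y-j-1$ with the 2-factors of a solution to $\OP(M_1)$.

Use a template with $\lfloor j/2\rfloor$ 2-paths in 4-cycles and, if $j$ is odd, a 1-path in the odd cycle. Distinct permutations $\pi,\pi'$ that were set aside contain no mutually opposite arcs, so $z,\pi(z),\pi'(\pi(z))$ is a 2-path for every $z$. Assign two permutations to each 2-path and one to the 1-path. Now argue as in Proposition~\ref{bal}, treating the 1-path last. After $v$ vertices, a 2-path can be placed if $y\ge6v$, and a 1-path if $y\ge4v$. For the listed values of $j$, these inequalities follow from $y\ge6(j-1)$.
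\end{proof}

\section{A recursive construction: the general case}

The next construction allows the smaller part to have as few as about a third of the vertices. It does not assume that the larger part is solvable.

\begin{prop}\label{gen}
Let $M=M_1+M_2$, where $M_1$ is solvable of order $x$ and $M_2$ has order $y$. Suppose that
$$j=y-x\ge1\qquad\text{and}\qquad e=2x-y-2\ge0.$$
Suppose also that $(j,r)$ is feasible for $M$ and $(e,r')$ is feasible for $M_2$, where
\begin{enumerate}[(i)]
\item $r=r'$, or $x$ is odd and $|r-r'|=1$; and
\item $r$ is even if $j$ is even.
\end{enumerate}
Then $M$ is solvable.
\end{prop}

\begin{proof}
Let $u=j+1$ and $w=x-1$. Then $u+w=y$, $w-u=e$, and $j+e=w-1$. The vertex set is $X\cup Y$, where $|X|=x$ and $Y$ is the disjoint union of $U=\ZZ_u$ and $W=\ZZ_w$.

Let $\Pi$ and $\Lambda$ be the forests of the given templates for $M$ and $M_2$. These templates have $x$ and $u$ fixed vertices, respectively. Apply Lemma~\ref{label} to obtain $\alpha:V(\Pi)\to W$ and $\gamma:V(\Lambda)\to W$.

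Identify the fixed vertices of the template for $M_2$ with $U$, and extend $\gamma$ to a bijection from its other $w$ vertices to $W$. For $c\in\ZZ_w$, let $G_c$ be the $M_2$-factor on $Y$ given by the labelling $\gamma+c$. The $G_c$ cover all arcs between $U$ and $W$, and the arcs in $W$ whose differences occur in $\gamma(\Lambda)$. Let $E_c$, for $c\in\ZZ_w$, be the 2-factors of a solution to $\OP(M_1)$ on $X$. The $M$-factors $E_c\cup G_c$ leave uncovered the arcs between $X$ and $Y$ and a digraph $L$. This digraph consists of all arcs in $U$, and of the arcs in $W$ whose differences occur in $\alpha(\Pi)$.

Split $\Pi$ into forests $\Pi_1$ and $\Pi_2$ whose numbers of paths differ by at most one. By (ii) and Lemma~\ref{label}, there is a map $\beta:V(\Pi)\to U$, injective on each $\Pi_i$, under which the $u-1$ arcs have distinct differences. Choose a $u$-subset $Z$ of $\ZZ_w$ and a bijection $\theta:Z\to\ZZ_u$. Define $w+u$ injections $V(\Pi)\to Y$ as follows.
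\begin{center}
\begin{tabular}{l|c|c}
 & on $\Pi_1$ & on $\Pi_2$\\ \hline
$\varphi_c$, for $c\in\ZZ_w-Z$ & $\alpha+c$ in $W$ & $\alpha+c$ in $W$\\
$\varphi_c$, for $c\in Z$ & $\beta+\theta(c)$ in $U$ & $\alpha+c$ in $W$\\
$\varphi'_c$, for $c\in Z$ & $\alpha+c$ in $W$ & $\beta+\theta(c)$ in $U$
\end{tabular}
\end{center}
Each $\Pi_i$ takes each of its translates in $W$, and each of its translates in $U$, exactly once. Hence the images of $\Pi$ decompose $L$, and the image of every vertex runs through $Y$. Lemma~\ref{latin} supplies the remaining $y$ $M$-factors.
\end{proof}

\begin{cor}\label{window}
Let $M=M_1+M_2$ have $k\ge3$ entries and order $n\ge20k$. If $M_1$ is solvable and its order $x$ satisfies
$$\frac{n+k+3}{3}\le x\le\frac{n-k-1}{2},$$
then $M$ is solvable.
\end{cor}

\begin{proof}
Let $d$ entries of $M$ equal 2, and let $r$ be the even element of $\{k-d,k-d+1\}$. We have $j=n-2x\ge k+1$ and $e=3x-n-2\ge k+1$. Moreover, $y\ge10k\ge4(r+k)$, $j\le n-2(k+1)$, and $e=y-2(j+1)\le y-2(r+d)$. By Lemma~\ref{feas}, $(j,r)$ is feasible for $M$ and $(e,r)$ is feasible for $M_2$. Apply Proposition~\ref{gen}.
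\end{proof}

\section{Merging two cycles: technical lemmas}

So far, $X$ has been a union of whole cycles. We now merge a $p$-cycle in $X$ with a $q$-cycle in $Y$. To do so we exchange arcs at two vertices, in the spirit of the cycle switching of \cite{BHM}.

\begin{prop}\label{merge}
Let $M_1=H_1+(p)$ and $M_2=H_2+(q)$ be types of orders $x=2h+1$ and $y$, where $H_1$ and $H_2$ may be empty, $p\ge3$, and $p+q\ge18$. Let $j=y-x\ge1$ and $e=2x-y-2\ge0$. Let
$$M=H_1+H_2+(p+q)\qquad\text{and}\qquad M^-=H_1+H_2+(p+q-16),$$
and let $k$ be the number of entries of $M$. Suppose that $M^-$ has a template whose forest $\Pi$ has $j$ arcs and an even number $r$ of paths, and that $M_2$ has a template whose forest $\Lambda$ has $e$ arcs and $r'$ paths, where $|r-r'|\le1$. Assume that:
\begin{enumerate}[(i)]
\item some path of $\Lambda$ has at least four arcs;
\item some $r/2$ paths of $\Pi$ have, in total, at least $r+1$ and at most $h$ vertices;
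\item $h\ge r+5$;
\item either $H_1$ is empty, or $2h\ge3(r+k+1)$ and $\OP(M_1)$ has a solution with a $p$-root.
\end{enumerate}
Then $M$ is solvable. If the solution in (iv) has two $p$-roots and $p$ is not an entry of $H_1$, then $\OP(M)$ has a solution with a $(p+q)$-root.
\end{prop}

\begin{proof}
In the template for $M^-$, replace one fixed vertex of the $(p+q-16)$-cycle by a path
$$s_0\,v_1\,s_1\,v_2\,s_2\ldots v_8\,s_8,$$
in which the $s_i$ are fixed and the $v_i$ are singles. This gives a template $(F,S)$ for $M$ with forest $\Pi$ and $|S|=x$.

Take a solution to $\OP(M_1)$ on $X$ with a $p$-root $x_0$. If $H_1$ is empty, obtain it by directing each cycle of a Hamilton decomposition of $K_x$ in both ways, and let $x_0$ be any vertex.

\medskip
{\sc Step 1}: \emph{a decomposition of $K^\ast_{x+y}$.} We follow the proof of Proposition~\ref{gen}, keeping its notation; here $w=2h$. Let $\Pi_1$ consist of the paths in (ii). Let $y_0\in U$ be a fixed vertex on the $q$-cycle of the template for $M_2$. Its in-neighbour and out-neighbour in $G_c$ have the form $\gamma^-+c$ and $\gamma^++c$, for some $\gamma^-,\gamma^+\in W$.

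Treat $v_4$ and $v_5$ as additional isolated vertices of $\Pi_2$. Before this addition, $\Pi_2$ has at most $(j+r)-(r+1)=u-2$ vertices, so $\beta$ extends injectively on $\Pi_2$. By (i) and Lemma~\ref{label}, we can extend $\alpha$ injectively so that $\alpha(v_5)-\gamma^+$ and $\alpha(v_4)-\gamma^-$ have opposite parities. Let
$$I=\{c+\alpha(v_5)-\gamma^+: c\text{ even}\},\quad\text{so that}\quad \ZZ_w-I=\{c+\alpha(v_4)-\gamma^-: c\text{ even}\}.$$

Since $|V(\Pi_1)|\le h$, we can choose $Z$ and $\theta$ so that $\theta^{-1}(y_0-\beta(v))$ is odd for every $v\in V(\Pi_1)$. Then $y_0$ is not a value of $\varphi_c$ for any even $c$. Apply Lemma~\ref{latin} with $P=V(\Pi)\cup\{v_4,v_5\}$, and let $T_c$ be the $M$-factor that arises from $\varphi_c$. In the $h$ 2-factors $T_c$ with $c$ even, $y_0$ is the image of $h$ distinct singles outside $P$. As the 1-factors in the proof of Lemma~\ref{latin} may be assigned in any order, these singles can be made to form any prescribed $h$-set $Q$ of singles other than $v_4$ and $v_5$.

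We have decomposed $K^\ast_{x+y}$ into $y$ $M$-factors and the $(M_1+M_2)$-factors $E_c\cup G_c$. We are still free to choose $Q$, the indexing of the $E_c$, and the bijection $\psi:S\to X$ used in Lemma~\ref{latin}.

\medskip
{\sc Step 2}: \emph{the remaining choices.} Let $A^+$ be the set of out-neighbours of $x_0$ in the $E_c$ with $c\in I$, and let $A^-$ be the set of its in-neighbours in the $E_c$ with $c\notin I$. Let $Q^+$ and $Q^-$ be the sets of out-neighbours and in-neighbours of $Q$ in $F$. We shall arrange that
\begin{equation}\label{match}
\psi(s_4)=x_0,\qquad \psi(Q^+)=A^+,\qquad \psi(Q^-)=A^-.
\end{equation}
The sets $A^\pm\subseteq X-\{x_0\}$ and $Q^\pm\subseteq S-\{s_4\}$ all have size $h$. Hence such a bijection $\psi$ exists provided that $|Q^+\cap Q^-|=|A^+\cap A^-|$.

Let $\Gamma$ be the graph on the $2(h-4)$ vertices of $S-\{s_0,\ldots,s_8\}$ whose edges are the singles with both neighbours in this set; loops and parallel edges are allowed. By (iii), $\Gamma$ has at least $x-r-10\ge h-4$ edges. Its components are paths and cycles. There are at most $r+k$ of them, since a cycle of $F$ that contains $\rho$ paths of $\Pi$ contributes at most $\rho+1$. A maximum matching of $\Gamma$ therefore has at least $h-4-(r+k)/2$ edges. Extend it to a set $Q_0$ of $h-4$ edges, and let $f=|Q_0^+\cap Q_0^-|$. Each added edge contributes at most 2 to $f$, so $f\le r+k$; clearly also $f\le h-4$. The choices
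$$Q=Q_0\cup\{v_1,v_2,v_6,v_8\}\qquad\text{and}\qquad Q=Q_0\cup\{v_1,v_2,v_6,v_7\}$$
give $|Q^+\cap Q^-|=f+1$ and $f+2$, respectively.

For a 2-factor $E$ of the solution on $X$, let $\sigma(E)$ be the 2-factor containing the reverse of the arc of $E$ that leaves $x_0$. Then $\sigma$ is a permutation, and it has no fixed point because $p\ge3$. For a set $J$ of $h$ of these 2-factors, let
$$g(J)=|\{E\in J:\sigma(E)\notin J\}|.$$
If we choose the indexing so that $J=\{E_c:c\in I\}$, then $|A^+\cap A^-|=g(J)$.

Listing the cycles of $\sigma$ one after another and taking the first $h$ terms gives a set $J$ with $g(J)\le1$. On the other hand, there are at least $2h/3$ disjoint pairs $\{E,\sigma(E)\}$. There are $h$ such pairs if $H_1$ is empty, because $\sigma$ is then an involution. Choosing $J$ to contain $E$ but not $\sigma(E)$ for each pair gives $g(J)\ge f+1$, by (iv). Replacing one element of $J$ changes $g(J)$ by at most 2. Hence some $J$ has $g(J)\in\{f+1,f+2\}$, and (\ref{match}) can be achieved.

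\medskip
{\sc Step 3}: \emph{the switch.} In $E_c\cup G_c$, exchange the out-neighbours of $x_0$ and $y_0$ if $c\in I$, and exchange their in-neighbours if $c\notin I$. Either operation merges the $p$-cycle through $x_0$ with the $q$-cycle through $y_0$, and so produces an $M$-factor. In each $T_c$ with $c$ even, interchange the vertices $x_0$ and $y_0$. These vertices are not adjacent in $T_c$, and the result is again an $M$-factor.

Let $B^+=\{\alpha(v_5)+c:c\text{ even}\}$ and $B^-=\{\alpha(v_4)+c:c\text{ even}\}$, regarded as subsets of $W$. By the definition of $I$, the first operation removes the arcs
$$x_0\to A^+,\quad A^-\to x_0,\quad y_0\to B^+,\quad B^-\to y_0,$$
and inserts the arcs
$$y_0\to A^+,\quad A^-\to y_0,\quad x_0\to B^+,\quad B^-\to x_0.$$
By (\ref{match}), the second operation removes exactly the latter arcs and inserts exactly the former. Thus we still have a decomposition, and it is a solution to $\OP(M)$.

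Finally, suppose that $x_1$ is a second $p$-root and that $p$ is not an entry of $H_1$. Then $x_1$ is on the same cycle as $x_0$ in every $E_c$, so it lies on the merged cycle. The vertices $s_0,s_1,s_2,s_3$ exhibit all four patterns of membership in $Q^+$ and $Q^-$. We may therefore choose $\psi$ to map one of them to $x_1$, and then $x_1$ is a $(p+q)$-root.
\end{proof}

\begin{cor}\label{cut}
Let $M=H_1+H_2+(p+q)$ have $k\ge3$ entries and order $n\ge20k$, where $p\ge3$, $q\ge2$, and $p+q\ge18$. Suppose that $H_1+(p)$ has odd order $x$, with $k+2\le n-2x\le k+6$, and has a solution with a $p$-root. Then $M$ is solvable. If that solution has two $p$-roots and $p$ is not an entry of $H_1$, then $\OP(M)$ has a solution with a $(p+q)$-root.
\end{cor}

\begin{proof}
Define $d$ and $r$ as in Corollary~\ref{window}. Each of $M^-$ and $M_2$ has at most $k$ entries, of which at most $k-d$ exceed 2 and at most $d+1$ equal 2. Each has order at least $10k\ge4(r+k)$. Moreover,
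$$r<j\le n-16-2(k+2),\qquad 3r<\frac{17k-22}{2}\le e=y-2(j+1)\le y-2(k+2).$$
By Lemma~\ref{feas}, the templates required in Proposition~\ref{merge} exist with $r'=r$.

Condition (i) holds since $e>3r$. Since $j>r$, some path of $\Pi$ has at least two arcs. Any $r/2$ paths that include it have between $r+1$ and $j$ vertices. Finally, $h=(n-j-2)/4\ge(19k-8)/4$. This gives $h\ge k+6$ and $2h\ge6k+6$, and (ii)--(iv) follow.
\end{proof}

\section{Main extension results}

We can now prove the two theorems that allow arbitrarily many odd cycles.

\begin{restate}{\ref{long}}
Let $H$ be any type of order $s$ with $a$ odd entries. If $t\ge\frac{s+a}{2}+40$, then $H+(t)$ is solvable. In particular, a type of order $n$ is solvable if it has an entry of size at least $\frac{2n}{5}+24$.
\end{restate}

\begin{proof}
Let $n=s+t$. Since $s\ge3a$, we have $n\ge5a+40$. Choose an odd $x$ such that $f=3x-n-2-a$ satisfies $5\le f\le10$. We apply Proposition~\ref{merge} with $H_1$ empty, $H_2=H$, $p=x$, and $q=t-x$. Here $e=a+f$ and $j=x-2-e$, and
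$$3q=2t-s-a-2-f\ge68,\qquad 3x\ge6a+47,\qquad 3j=n-2a-4-2f\ge3a+16.$$
Hence $q\ge23$, $h\ge a+8$, and $6\le j-a\le x-7$. Also $f\equiv q$ and $j-a\equiv t\pmod2$.

In both templates, put a 1-path in each odd cycle of $H$, and no path in its even cycles. Complete $\Lambda$ by putting a 1-path and an $(f-1)$-path in the $q$-cycle, so that $r'=a+2$.

Let $r$ be the even element of $\{a+2,a+3\}$. Complete $\Pi$ by putting in the $(t-16)$-cycle a 2-path, a 1-path if $r=a+3$, and one further path that brings the number of arcs in this cycle to $j-a$. These paths fit, since $j-a+6<x\le t-16$.

The 2-path and $r/2-1$ of the 1-paths of $\Pi$ have $r+1$ vertices in total, and $h\ge r+5$. Thus (i)--(iv) hold, and $H+(t)$ is solvable.

For the last statement, note that $t\ge\frac{2n}{5}+24$ is equivalent to $t\ge\frac{2s}{3}+40$, and that $\frac{s+a}{2}\le\frac{2s}{3}$.
\end{proof}

\begin{restate}{\ref{avg}}
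A type of order $n$ with $k$ entries is solvable whenever $n\ge30k$.
\end{restate}

\begin{proof}
We use induction on $k$; by Theorem~\ref{known} we may assume $k\ge3$. Let the entries be $m_1\ge\ldots\ge m_k$, and let $n_i=m_1+\ldots+m_i$, with $n_0=0$. For $1\le i<k$ we have $n_i\ge30i$, so $(m_1,\ldots,m_i)$ is solvable. By Corollary~\ref{window}, we may assume that there is an index $i$ with
$$n_{i-1}\le\frac{n+k+2}{3}\qquad\text{and}\qquad n_i\ge\frac{n-k}{2}.$$
If $i\ge4$, then $n_i\le\frac43n_{i-1}$, which gives $n\le17k+16$. Hence $i\le3$.

Choose an odd $x$ with $k+3\le n-2x\le k+6$, and let $p=x-n_{i-1}$ and $q=n_i-x$. Then
$$q\ge2,\qquad p\ge\frac{n-5k-22}{6}>8,\qquad p+q=m_i\ge\frac{n-n_{i-1}}{k}>18.$$
By Corollary~\ref{cut}, it suffices to find a solution to $\OP(m_1,\ldots,m_{i-1},p)$ with a $p$-root. For $i=1$ any solution will do, and for $i=2$ we use Lemma~\ref{roots}.

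Let $i=3$. Then $n\le kn_2/2\le k(n+k+2)/6$, which forces $k\ge6$. Hence $p\ge22$ and $x\ge3p>60$. Since $n\ge17k+40$, we have $4n_2\le3x+5$, that is, $x\le4p+5$. As $m_2\ge p+2$, it follows that
$$0\le m_1-m_2=x-p-2m_2\le p+1.$$
Choose an odd $x'$ with $j'=x-2x'\in\{5,7\}$, and let
$$p'=x'-m_2=\frac{p+(m_1-m_2)-j'}{2},\qquad q'=p-p'=\frac{p-(m_1-m_2)+j'}{2}.$$
Then $7\le p'<m_2$ and $q'\ge2$. By Lemma~\ref{roots}, $\OP(m_2,p')$ has a solution with two $p'$-roots. Corollary~\ref{cut}, applied to the type $(m_2)+(m_1)+(p'+q')$ of order $x$, now gives the required solution with a $p$-root.
\end{proof}

\section{Solutions with at most one odd cycle}

\begin{restate}{\ref{oneodd}}
A type with at most one odd entry is solvable if and only if it is neither $(4)$ nor $(6)$.
\end{restate}

\begin{proof}
Let $M\notin\{(4),(6)\}$ be such a type, and use induction on its order $n$. By Theorem~\ref{known}, we may assume that $n\ge14$, that $n\not\equiv2\pmod4$, and that $M$ has at least three entries, not all equal. If $n$ is odd, we may also assume that $n>100$ or that $M$ has an entry 2.

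Write $M=M_1+M_2$, with orders $x\le y$, so that $j=y-x$ is as small as possible. Subject to this, let the number $\ell$ of entries of $M_2$ be as small as possible. Then $j$ is odd or divisible by 4, and
\begin{equation}\label{gap}
\text{no submultiset of $M$ has its sum strictly between $x$ and $y$.}
\end{equation}
In particular, every entry of $M_2$ is at least $j$. Exchanging two entries also shows that
\begin{equation}\label{two}
\text{if $j\in\{3,4\}$ and $M$ has an entry 2, then $M_2$ has no entry 3 or 4.}
\end{equation}

If $j\le1$, then $x\ge7$, and Proposition~\ref{bal} applies. So let $j\ge3$. If $\ell=1$, then $M_1$ is solvable by induction, and Theorem~\ref{KSext} applies. So let $\ell\ge2$, whence $x\ge j$ and $x\ge n/3>4$. If $M_1=(6)$, then $n\le18$ and $M$ has no entry 2. Our assumptions then leave only $M=(4,6,6)$, which is covered by Lemma~\ref{special}. Otherwise $M_1$ and $M_2$ are solvable by induction. Let $e=y-2j-2$, as in Proposition~\ref{gen}.

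\medskip
{\sc Case 1}: $j=4$. All entries are even. If $y=10$, then $M_2=(4,6)$, and (\ref{two}) gives $M_1=(6)$. Hence $y\ge12$.

Suppose that $y\ge18$ and that $(4,4)$ is not feasible for $M$. Then at most one entry exceeds 4, and that entry is at most 10. So $M_2$ has an entry 4, and by (\ref{two}), $M$ has no entry 2. Since $4\mid n$, we have $M=(8,4^{\langle b\rangle})$ with $4b=2y-12\ge y$. Removing $y/4$ entries 4 leaves a solvable type, so Lemma~\ref{fours} applies.

We may now assume that $(4,4)$ is feasible for $M$ whenever $y\ge18$. By Proposition~\ref{bal}, we may assume $y\le22$. Note that $e=y-10$ and that $(4,2)$ is feasible for $M$.

If $\ell=2$ and $y=12$, put two 1-paths in a longest cycle of $M_2$. If $\ell\le3$ and $y\ge14$, then the two largest entries of $M_2$ have sum at least $y-6$, so they can hold $e$ arcs with one path in each. In both cases Proposition~\ref{gen} applies with $r=r'=2$.

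In all other cases $M_2$ has an entry 4, so $M$ has no entry 2. Moving this entry to $M_1$ gives another partition with difference 4, so $M_1$ has at least $\ell-1$ entries. If $y=4\ell$, then all entries of $M$ equal 4, a contradiction. If $\ell=5$ and $y=22$, then $M=(4^{\langle7\rangle},6,6)$, contrary to (\ref{gap}). This leaves $\ell=4$ and $y\ge18$. Here $8\le e\le y-8$, so $(e,4)$ is feasible for $M_2$, and Proposition~\ref{gen} applies with $r=r'=4$.

\medskip
{\sc Case 2}: $j=3$ and $M$ has no entry 2. Then $n>100$. If $(3,3)$ is feasible for $M$, use Proposition~\ref{bal}. Otherwise $M=(m,4^{\langle b\rangle})$ with $m\in\{3,5,7\}$. Remove $\lceil n/8\rceil$ entries 4, and apply Lemma~\ref{fours} with $8\lceil n/8\rceil-n\in\{1,3,5,7\}$ in place of $j$.

\medskip
In the remaining cases $j\ne4$ and, by (\ref{two}), every entry of $M_2$ is at least $\max\{j,5\}$.

\medskip
{\sc Case 3}: $y\ge8(j-1)$. A cycle of even length $m\ge6$ can hold any even number of 1-paths up to $2\lfloor m/6\rfloor\ge m/5$. A cycle of odd length $m$ can hold any odd number of them up to $1+2\lfloor(m-3)/6\rfloor\ge(m-2)/5$. Since $(y-2)/5>j-1$, the pair $(j,j)$ is feasible for $M$, and Proposition~\ref{bal} applies.

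\medskip
{\sc Case 4}: $y<8(j-1)$ and $e\le1$. If $j=3$, then $y\ge11$ and $e\ge3$; so $j\ge5$. Hence $M_2=(m,m')$ with $j\le m\le j+1$, and $x\le j+3$. If $M_1$ had more than one entry, its smallest entry $z$ would satisfy $m-j<2\le z\le x/2<m$. This would give $x<m'+z<y$, contrary to (\ref{gap}).

Thus $M$ has three entries, each at least 5. If $n$ is odd, then $n>100$, and Theorem~\ref{avg} applies. If $n$ is even, then $M=(j,j+2,j+2)$, and Lemma~\ref{special} applies.

\medskip
{\sc Case 5}: $y<8(j-1)$ and $e\ge2$. Let $r=\ell+1$ if $n$ is even and $\ell$ is odd, and let $r=\ell$ otherwise. The bound on $y$ gives $\ell\le7$; it gives $\ell\le5$ if $j=5$, and $\ell=2$ if $j=3$. Hence $r\le j$. By Proposition~\ref{gen}, it suffices to show that $(e,r)$ is feasible for $M_2$ and that $(j,r)$ is feasible for $M$.

If $\ell\ge3$, then $e\ge2\ell-1$. Indeed, for odd $n$ we have $j\ge5$ and $e\ge(\ell-2)(j+1)-1$, while for even $n$ we have $j\ge8$ and $e\ge(\ell-2)j-2$. So if $e=2$, then $M_2$ consists of two even entries, and we put two 1-paths in one of its cycles. If $e\ge3$, put one path in each cycle of $M_2$, and a second path in one cycle if $r>\ell$. Such a forest can have any number of arcs between $2\ell-1$ and $y-2r$ that has the parity of $y$, and $e$ is such a number.

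It remains to consider $(j,r)$. Suppose that $n$ is odd. Put a 1-path in the odd cycle of $M$. The type $M_2$ has at least $r-1$ even entries, each at least $\max\{j+1,6\}$. If $2(r-1)\le j-1$, distribute the other $j-1$ arcs among $r-1$ of these cycles, with one path of even length in each. Otherwise, put a 2-path or two 1-paths in each of $(j-1)/2$ of them, so as to obtain $r-1$ paths.

Suppose that $n$ is even, so that $j\ge8$. If $r=2$, put one path in each cycle of $M_2$; this is possible since $4\le j\le y-4$. If $r\ge4$, put two paths in each of $r/2$ cycles of $M_2$; this is possible since $r\le j\le\frac r2(j-4)$.
\end{proof}

\section{Conclusion}

The directed Oberwolfach problem is now solved for all bipartite 2-factors, for all 2-factors with one odd cycle, and for all 2-factors with at most $n/30$ cycles or with a cycle of length at least $\frac{2n}{5}+24$. In particular, any unsolved case with three tables has fewer than 90 guests. Ignoring directions gives the same existence results for 2-factorizations of the two-fold complete graph.

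One would like to prove that $(4)$, $(6)$, and $(3,3)$ are the only unsolvable types, and we have not done so. The constants 30 and 40 have not been optimized, but improving them would not suffice. In Proposition~\ref{gen}, each of the $a$ odd cycles needs a path in the forest, so $j\ge a$ and $e\ge a-1$. Since $n=3j+2e+4$, the construction cannot reach types with $n/5$ or more odd cycles. Types consisting mostly of triangles therefore appear to require a further idea.

\begin{thebibliography}{99}

\bibitem{BD} D. Bryant, P. Danziger, On bipartite 2-factorizations of $K_n-I$ and the Oberwolfach problem, \emph{J. Graph Theory} {\bf 68} (2011), 22--37.

\bibitem{BHM} D. Bryant, D. Horsley, B. Maenhaut, Decompositions into 2-regular subgraphs and equitable partial cycle decompositions, \emph{J. Combin. Theory Ser. B} {\bf 93} (2005), 67--72.

\bibitem{BDL} A. C. Burgess, P. H. Danziger, A. Lacaze-Masmonteil, A complete solution to the directed Oberwolfach problem of order $2\pmod 4$ with cycles of even lengths, arXiv:2602.16888 (2026).

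\bibitem{BS} A. Burgess, M. \v{S}ajna, On the directed Oberwolfach problem with equal cycle lengths, \emph{Electron. J. Combin.} {\bf 21} (2014), P1.15.

\bibitem{FGM} R. J. Friedlander, B. Gordon, M. D. Miller, On a group sequencing problem of Ringel, \emph{Congr. Numer.} {\bf 21} (1978), 307--321.

\bibitem{GJKKO} S. Glock, F. Joos, J. Kim, D. K\"uhn, D. Osthus, Resolution of the Oberwolfach problem, \emph{J. Eur. Math. Soc.} {\bf 23} (2021), 2511--2547.

\bibitem{Hag} R. H\"aggkvist, A lemma on cycle decompositions, \emph{Ann. Discrete Math.} {\bf 27} (1985), 227--232.

\bibitem{HJ} A. J. W. Hilton, M. Johnson, Some results on the Oberwolfach problem, \emph{J. London Math. Soc.} {\bf 64} (2001), 513--522.

\bibitem{HL} D. Horsley, A. Lacaze-Masmonteil, Completing the solution of the directed Oberwolfach problem with two tables, \emph{Electron. J. Combin.} {\bf 33} (2026), P1.33.

\bibitem{KS} S. Kadri, M. \v{S}ajna, The directed Oberwolfach problem with variable cycle lengths: a recursive construction, arXiv:2309.12549.

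\bibitem{KeSt} P. Keevash, K. Staden, The generalised Oberwolfach problem, arXiv:2004.09937.

\bibitem{Lac} A. Lacaze-Masmonteil, Completing the solution of the directed Oberwolfach problem with cycles of equal length, arXiv:2212.12072.

\bibitem{Mes} M. Meszka, Solutions to the Oberwolfach problem for orders up to 100, \emph{Australas. J. Combin.} {\bf 89} (2024), 243--248.

\bibitem{Til} T. W. Tillson, A hamiltonian decomposition of $K_{2m}^\ast$, $2m\ge8$, \emph{J. Combin. Theory Ser. B} {\bf 29} (1980), 69--74.

\bibitem{Tra} T. Traetta, A constructive solution to the Oberwolfach problem with a large cycle, arXiv:2306.12713.

\end{thebibliography}

\end{document}
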